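# LIMIT LAWS OF INTRINSIC SAMPLE MEANS ON MANIFOLDS: NECESSARY AND SUFFICIENT CONDITIONS

Claude

*Autonomous unpublished manuscript*

We determine all limit laws, under scalar normalization, of intrinsic sample means on complete Riemannian manifolds, together with their domains of attraction. The distribution is assumed only to have a finite variance, a unique mean and a nonsingular tangent covariance. The nontrivial limits are exactly the images of centered Gaussian laws under gradients of nonnegative convex functions homogeneous of a degree in $[1,2]$, and each of them occurs on a real projective space. The $\sqrt n$ central limit theorem holds if and only if the Fréchet function is twice differentiable at the mean with a nonsingular Hessian. When a limit law exists, the bootstrap estimates it consistently if and only if it is Gaussian. Finally, on a compact manifold, the gradient of the Fréchet function at the sample mean is asymptotically normal for every distribution with a unique mean.

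**1. Introduction.** Nonparametric inference for location on a manifold rests on the large sample distribution of the sample mean. Bhattacharya and Patrangenaru proved consistency of intrinsic sample means in [2] and a central limit theorem (CLT) in [3], Theorems 2.1–2.3. Their Taylor expansion needs smoothness of the squared distance, which fails on the cut locus. Much later work has gone into weakening this requirement. The present article gives conditions that are necessary as well as sufficient.

Let $M$ be a smooth, complete, connected Riemannian manifold of dimension $d$ with geodesic distance $\rho$, and put $h(p,x)=\frac12\rho^2(p,x)$. The *Fréchet function* of a probability measure $Q$ is $F(p)=\int h(p,x)\,Q(dx)$. We assume throughout that *$F$ is finite and has a unique minimizer $\mu$*, the *intrinsic mean*. Given i.i.d. observations $X_1,\dots,X_n$ from $Q$, an *intrinsic sample mean* $\mu_n$ is any measurable minimizer of $F_n(p)=n^{-1}\sum_i h(p,X_i)$.

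The CLT of [3] was extended in [1, 5, 12]. On the circle, Hotz and Huckemann [10] found that mass near the antipode changes the limiting covariance and can slow the rate. Eltzner and Huckemann [6] obtained such *smeary* limits on manifolds from a diagonal power expansion of $F$. Hotz, Le and Wood [11] computed the contribution of the cut locus to the Hessian of $F$ on compact manifolds. Qiu, Yao and Yu [18] removed their geometric hypotheses, so that a continuous density near the cut locus and a positive definite Hessian suffice.

The closest result to ours is due to Nakabayashi [16]. If $F$ is $C^{1,\alpha}$ near $\mu$ and $Q$ has a moment of order greater than two, he shows that $\sqrt n\operatorname{grad}F(\mu_n)$ is asymptotically normal. From this he derives limit laws for $\mu_n$ when the gradient, or its inverse, has a suitable scaling limit. These general theorems all give sufficient conditions. In one dimension, domains of attraction were characterized by Smirnov [20] for quantiles and by Ferger [8] for minimizers of convex criteria. The Fréchet function is multivariate and need be neither convex nor differentiable near $\mu$.

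The article is arranged as follows. In Section 2 we show that the existence and form of a limit law are determined by the convex conjugate of $F$ near the origin (Theorem 2.1). Necessity comes from McCann's uniqueness theorem for monotone transport maps [15]. Theorem 2.2 characterizes the $\sqrt n$ CLT. Its sufficiency half is known, since it follows from [21], Theorem 5.23, and the almost sure differentiability proved in [13, 14] (see also [6, 17]); the converse is the new part. Theorem 2.3 characterizes consistency of the bootstrap.

Section 3 removes the smoothness hypothesis from the gradient CLT of [16] on manifolds, and weakens its moment condition. Section 4 shows that every law allowed by Theorem 2.1 is attained on $\mathbb RP^d$, by a distribution with a continuous positive density. Section 5 contains applications.

Two limitations should be noted. The classification concerns scalar, not matrix, normalizations. Also, on noncompact manifolds Section 3 requires a logarithmic factor beyond the second moment, and we do not know whether this factor is needed.

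**2. Limit laws of intrinsic sample means and bootstrapping.** Identify $T_\mu M$ with $\mathbb R^d$, write $h(v,x)$ for $h(\operatorname{Exp}_\mu v,x)$, and let $L(x)=1+\rho(\mu,x)$, so that $EL^2(X_1)<\infty$. The letters $c,C$ denote positive constants that may change from line to line. Standard facts about convex functions are used as in [19]. The first lemma is known [13, 14]; we include the short proof.

LEMMA 2.1. *There are $r,K>0$ such that, for all $x$, the function $h(\cdot,x)$ is $KL(x)$-Lipschitz on $\{|v|\le r\}$ and $h(v,x)-\frac12KL(x)|v|^2$ is concave there. For $Q$-almost every $x$ there is a unique minimal geodesic $[0,1]\to M$ from $\mu$ to $x$, and $h(\cdot,x)$ is differentiable at $0$ with gradient $-\operatorname{Log}_\mu x$, where $\operatorname{Log}_\mu x$ is the initial velocity of that geodesic. Moreover, $E\operatorname{Log}_\mu X_1=0$.*

PROOF. Take $r$ so small that the closed ball of radius $3r$ about $\mu$ lies in a normal neighborhood and $\rho^2$ is smooth on pairs of its points. For $x$ in this ball the first claim follows by compactness. For other $x$ and $\rho(\mu,p)\le r$,
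$$h(p,x)=\min_{y:\ \rho(\mu,y)=2r}\tfrac12\{\rho(p,y)+\rho(y,x)\}^2 .$$
The functions under the minimum have first and second derivatives in $p$ bounded by $CL(x)$. This proves the first claim.

The one-sided derivatives at $0$ thus exist and satisfy $D_eh+D_{-e}h\le0$. By dominated convergence the expectation of this sum is $D_eF+D_{-e}F\ge0$. So all partial derivatives exist almost surely, and for a concave function this implies differentiability. If $w$ is the initial velocity of any minimal geodesic, the first variation formula gives $h(v,x)\le h(0,x)-\langle w,v\rangle+o(|v|)$. Hence $-w$ is the gradient and $w$ is unique. The gradient has expectation zero because $\mu$ minimizes $F$. $\square$

Let $\Sigma$ be the covariance matrix of $\operatorname{Log}_\mu X_1$. Then
$$Z_n:=n^{-1/2}\sum_{i=1}^n\operatorname{Log}_\mu X_i\ \xrightarrow{\mathcal L}\ Z\sim\mathcal N(0,\Sigma).$$
For $|v|\le r$ put $f(v)=F(\operatorname{Exp}_\mu v)-F(\mu)$, define $f_n$ likewise from $F_n$, and let $\kappa=K\,EL(X_1)$. Then $f-\frac\kappa2|v|^2$ is concave, and $0<f(v)\le\frac\kappa2|v|^2$ for $v\ne0$. For almost every $x$ the function
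$$R(v,x)=h(0,x)-\langle\operatorname{Log}_\mu x,v\rangle+\tfrac12KL(x)|v|^2-h(v,x)$$
is convex, nonnegative, $K_1L(x)$-Lipschitz for a constant $K_1$, and $o(|v|)$ at $0$. With $\mathbb G_ng=n^{-1/2}\sum_i\{g(X_i)-Eg(X_i)\}$ and $W_n(v)=\mathbb G_n\{\frac12KL|v|^2-R(v,\cdot)\}$, we have
$$ER(v,X_1)=\tfrac\kappa2|v|^2-f(v),\qquad \sqrt n f_n(v)=\sqrt nf(v)-\langle Z_n,v\rangle+W_n(v).\tag{2.1}$$

A star marks a quantity computed from a bootstrap resample of size $n$. The processes $\mathbb G_n^*,W_n^*$ and the vector $Z_n^*$ are centered at the empirical distribution. Probabilities refer to the joint law of sample and resample unless stated otherwise.

Both $\mu_n$ and $\mu_n^*$ converge to $\mu$ in probability (for $\mu_n$ see [2]). Indeed, $F_n$ and $F_n^*$ converge pointwise in probability to $F$. For each of these three functions $G$, the function $(2G)^{1/2}$ is 1-Lipschitz and is at least $\rho(\cdot,\mu)-(2G(\mu))^{1/2}$. So the minimizers stay in a compact set, on which the convergence is uniform. Put $v_n=\operatorname{Log}_\mu\mu_n$ if $\rho(\mu,\mu_n)\le r$ and $v_n=0$ otherwise, and define $v_n^*$ from $\mu_n^*$ in the same way.

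Write $N_{[\,]}(u)$ for the number of brackets of $L^2(Q)$-size $u$ needed to cover a class of functions. We use the following results from [21], Theorem 19.5, Corollary 19.35 and Theorem 23.7. A class is Donsker if $\int_0^1\{\log N_{[\,]}(u)\}^{1/2}du<\infty$. If it has envelope $G$, then
$$E\sup_g|\mathbb G_ng|\le C\int_0^{\|G\|_2}\{1+\log N_{[\,]}(u)\}^{1/2}\,du.\tag{2.2}$$
On a Donsker class with a finite envelope, $\mathbb G_n^*$ converges conditionally, in probability, to the same limit as $\mathbb G_n$.

Since the rate of $v_n$ is unknown, $W_n$ must be controlled at all small scales at once.

LEMMA 2.2. *If $\delta_n\to0$, then $\eta_n:=\sup_{0<|v|\le\delta_n}|W_n(v)|/|v|\to0$ in probability. The same holds for $W_n^*$.*

PROOF. For $|e|=1$ let $g_{t,e}=R(te,\cdot)/t$ for $0<t\le r$, and $g_{0,e}=0$. These functions lie between $0$ and $K_1L$. They are continuous and nondecreasing in $t$, and $K_1L$-Lipschitz in $e$.

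For each $e$ in an $\varepsilon$-net of the sphere, choose $0=t_0<\dots<t_m=r$ with $m\le C\varepsilon^{-2}$ and $E\{L(g_{t_{i+1},e}-g_{t_i,e})\}\le\varepsilon^2$. The brackets
$$[\,g_{t_i,e}-K_1L\varepsilon,\ g_{t_{i+1},e}+K_1L\varepsilon\,]$$
cover the class and have size $O(\varepsilon)$. There are $O(\varepsilon^{-d-1})$ of them, so the class is Donsker.

By dominated convergence, $\sup_{t\le\delta,\,e}g_{t,e}\to0$ in $L^2(Q)$ as $\delta\downarrow0$. Asymptotic equicontinuity now gives $\sup_{t\le\delta_n,\,e}|\mathbb G_ng_{t,e}|=o_P(1)$, and likewise for $\mathbb G_n^*$. The quadratic term contributes $O_P(\delta_n)$. $\square$

Introduce the convex conjugate of $f$ and its radial maximum,
$$\Psi(\zeta)=\max_{|v|\le r}\{\langle\zeta,v\rangle-f(v)\},\qquad \psi(t)=\max_{|z|\le1}\Psi(tz).$$
We have $\Psi(0)=0$, $\Psi\ge0$, and $\Psi(\zeta)\ge|\zeta|^2/(2\kappa)$ for small $\zeta$. The maximizers tend to $0$ as $\zeta\to0$, so the germ of $\Psi$ at $0$ does not depend on $r$. Given normalizing constants $b_n>0$, put
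$$\varphi_n(u)=\frac{\sqrt n}{b_n}f(b_nu),\qquad H_n(z)=\frac{\sqrt n}{b_n}\Psi\Big(\frac z{\sqrt n}\Big)=\max_u\{\langle z,u\rangle-\varphi_n(u)\},\tag{2.3}$$
where $\varphi_n(u)=\infty$ for $b_n|u|>r$. For a finite convex function $H$, let $\nabla H$ be any Borel selection from its subdifferential. It is continuous at every point where $H$ is differentiable, hence almost everywhere.

PROPOSITION 2.1. *Let $\Sigma$ be nonsingular. The following hold along any subsequence.*

(a) *$v_n/b_n$ is tight if and only if $(H_n)$ is bounded on bounded sets.*

(b) *If $H_n$ converges pointwise to a finite function $H$, then*
$$v_n/b_n=\nabla H(Z_n)+o_P(1),\qquad v_n^*/b_n=\nabla H(Z_n+Z_n^*)+o_P(1).$$

PROOF. Choose $\delta_n\to0$ so slowly that $\mu_n$ and $\mu_n^*$ are within $\delta_n$ of $\mu$ with probability tending to one, and that all maximizers defining $\Psi(\zeta)$, $|\zeta|\le n^{-1/4}$, have norm at most $\delta_n$. Let $u_n=v_n/b_n$. By (2.1), with probability tending to one,
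$$\varphi_n(u_n)-\langle Z_n,u_n\rangle\le\varphi_n(u)-\langle Z_n,u\rangle+\eta_n(|u_n|+|u|)\qquad(b_n|u|\le\delta_n).\tag{2.4}$$

(a) Let $m_n(t)=\max_{|z|\le t}H_n(z)$, so that $\varphi_n(u)\ge t|u|-m_n(t)$. If $|Z_n|\le t-2$ and $\eta_n\le1$, then (2.4) with $u=0$ gives $|u_n|\le m_n(t)$. The same bound holds for any maximizer in (2.3) at $z=Z_n$. Thus boundedness implies tightness.

Conversely, suppose that $m_n(t)\to\infty$ along a subsequence, for some $t$. Choose $|z_n|\le t$ with $H_n(z_n)=m_n(t)$, and a corresponding maximizer $w_n$. Then $|w_n|\to\infty$ and $\varphi_n(w_n)\le t|w_n|$. Since $\Sigma$ is nonsingular, for a large constant $T$ the event
$$\langle Z_n,w_n\rangle\ge(t+2)|w_n|,\qquad |Z_n|\le T,\qquad\eta_n\le1$$
has probability bounded away from zero for large $n$. On this event (2.4), with $u=w_n$, gives $-T|u_n|\le|u_n|-|w_n|$. Hence $u_n$ is not tight.

(b) By convexity the convergence is locally uniform, so $u_n$ is tight. In (2.4) take for $u$ a maximizer at $z=Z_n$. This gives $\varphi_n(u_n)-\langle Z_n,u_n\rangle\le-H_n(Z_n)+o_P(1)$. Therefore, for every $z$,
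$$H_n(z)\ge\langle z,u_n\rangle-\varphi_n(u_n)\ge H_n(Z_n)+\langle z-Z_n,u_n\rangle-o_P(1).$$
Every subsequential limit $(Z,U)$ in law of $(Z_n,u_n)$ thus satisfies $U\in\partial H(Z)$ almost surely. Since $Z$ has a density, $U=\nabla H(Z)$, and the continuous mapping theorem gives the first expansion.

For the second, (2.1) holds for $f_n^*$ with $Z_n+Z_n^*$ and $W_n+W_n^*$ in place of $Z_n$ and $W_n$. As $Z_n+Z_n^*$ converges in law to $\mathcal N(0,2\Sigma)$, the same proof applies. $\square$

McCann [15] proved, without moment assumptions, that two gradients of convex functions which push an absolutely continuous probability measure onto the same law agree almost everywhere for that measure. For nonsingular $\Sigma$ and finite convex $H_1,H_2$ on $\mathbb R^d$, this yields
$$\nabla H_1(Z)\overset{\mathcal L}=\nabla H_2(Z)\quad\Longrightarrow\quad H_1-H_2\text{ is constant}.\tag{2.5}$$
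Let $\mathcal H_\beta$ be the set of convex functions $H:\mathbb R^d\to[0,\infty)$, not identically zero, with $H(sz)=s^\beta H(z)$ for all $s>0$. Gaussian laws are allowed to be degenerate. We can now prove the main result.

THEOREM 2.1 (Limit laws and domains of attraction). *Let $\Sigma$ be nonsingular.*

(a) *$v_n/b_n$ converges in law if and only if $H_n$ converges pointwise to a finite function $H$. The limit is then the law of $\nabla H(Z)$.*

(b) *There are $b_n>0$ for which the limit exists and is not the point mass at $0$ if and only if $\Psi(tz)/\psi(t)$ has a finite limit as $t\downarrow0$ for every $z$. For any such $b_n$, one has $H\in\mathcal H_\beta$ with $\beta\in[1,2]$, the function $\psi$ is regularly varying at $0$ with index $\beta$, and $b_n\sim c\sqrt n\,\psi(n^{-1/2})$. In particular, $b_nn^{(\beta-1)/2}$ is slowly varying.*

(c) *The limit in* (a) *is Gaussian if and only if $H$ is a quadratic form.*

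PROOF. (a) Sufficiency is Proposition 2.1(b). If $v_n/b_n$ converges in law to $\nu$, the convex functions $H_n$ are locally bounded by Proposition 2.1(a). They are therefore relatively compact for locally uniform convergence. Every subsequential limit $H$ satisfies $H(0)=0$ and $\nabla H(Z)\sim\nu$. By (2.5) there is only one such $H$.

(b) If the ratio converges, it does so locally uniformly, and its limit has maximum $1$ on the unit ball. Apply (a) with $b_n=\sqrt n\,\psi(n^{-1/2})$.

Conversely, let $H_n\to H\not\equiv0$ and write $c_n=\sqrt n/b_n$. Fix $s>0$ and put $k=\lceil n/s^2\rceil$. Then
$$H_n\big(\sqrt{n/k}\,z\big)=(c_n/c_k)\,H_k(z).$$
Taking $z$ with $H(z)>0$ shows that $c_n/c_k$ has a finite limit $\gamma(s)$. Hence $H(sz)=\gamma(s)H(z)$ for all $z$. The function $\gamma$ is continuous and multiplicative with $\gamma(1)=1$, so $\gamma(s)=s^\beta$. Convexity forces $\beta\ge1$.

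Let $m=\max_{|z|\le1}H(z)>0$. Taking $n=\lfloor t^{-2}\rfloor$ and using locally uniform convergence, we obtain
$$\Psi(tz)/\psi(t)\to H(z)/m,\qquad \psi(st)/\psi(t)\to s^\beta\qquad(t\downarrow0).$$
Also $c_n\psi(n^{-1/2})\to m$. Finally $\beta\le2$, because $\psi(t)\ge t^2/(2\kappa)$ for small $t$.

(c) Suppose that the limit is $\mathcal N(a,\Gamma)$. The nonnegative definite matrix
$$S=\Sigma^{-1/2}(\Sigma^{1/2}\Gamma\Sigma^{1/2})^{1/2}\Sigma^{-1/2}$$
satisfies $S\Sigma S=\Gamma$. By (2.5), $H(z)=\langle a,z\rangle+\frac12\langle Sz,z\rangle$, and $H\ge0$ forces $a=0$. The converse is clear. $\square$

REMARK 2.1. Deterministic centering only translates these limits. Indeed, if $(v_n-a_n)/b_n$ is tight, then $a_n/b_n$ is bounded. Otherwise $v_n/|a_n|$ would converge in probability to a unit vector $e$ along a subsequence. Proposition 2.1 would then give a nonnegative limit $H$ equal to $\langle e,\cdot\rangle$, which is impossible.

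THEOREM 2.2 (Characterization of the CLT). *Let $\Sigma$ be nonsingular.*

(a) *$\sqrt n\,v_n$ is tight if and only if $\liminf_{v\to0}f(v)/|v|^2>0$.*

(b) *$\sqrt n\,v_n$ converges in law to a Gaussian distribution if and only if, for some positive definite matrix $\Lambda$,*
$$f(v)=\tfrac12\langle\Lambda v,v\rangle+o(|v|^2)\qquad(v\to0).\tag{2.6}$$
*In that case $\sqrt n\,v_n=\Lambda^{-1}Z_n+o_P(1)$, and the limit is $\mathcal N(0,\Lambda^{-1}\Sigma\Lambda^{-1})$.*

PROOF. Here $\varphi_n(u)=nf(u/\sqrt n)$ and $H_n(z)=n\Psi(z/\sqrt n)$.

(a) Local boundedness of $(H_n)$ is equivalent to $\Psi(\zeta)=O(|\zeta|^2)$ at $0$. If $f\ge c|v|^2$, then $\Psi\le|\zeta|^2/(4c)$. If $\Psi\le C|\zeta|^2$ near $0$, then $f(v)\ge\langle\zeta,v\rangle-\Psi(\zeta)$ with $\zeta=v/(2C)$ gives $f(v)\ge|v|^2/(4C)$ near $0$.

(b) Under (2.6) the maximizers defining $\Psi(\zeta)$ are $O(|\zeta|)$. So $H_n(z)\to\frac12\langle\Lambda^{-1}z,z\rangle$, and Proposition 2.1(b) applies.

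Conversely, a Gaussian limit gives $H_n(z)\to\frac12\langle Sz,z\rangle$ by Theorem 2.1. The lower bound on $\Psi$ shows that $S$ is positive definite; put $\Lambda=S^{-1}$. Fix $u$, let $z=\Lambda u$, and let $w_n$ be a maximizer in (2.3) at $z$. Since $w_n\in\partial H_n(z)$, we have $w_n\to Sz=u$. Hence
$$\varphi_n(w_n)=\langle z,w_n\rangle-H_n(z)\to\tfrac12\langle\Lambda u,u\rangle .$$
The functions $\varphi_n(u)-\frac\kappa2|u|^2$ are concave and lie between $-\frac\kappa2|u|^2$ and $0$. Thus the $\varphi_n$ are eventually equi-Lipschitz on each bounded set. It follows that $\varphi_n(u)\to\frac12\langle\Lambda u,u\rangle$ locally uniformly. Taking $n=\lceil|v|^{-2}\rceil$ and $u=\sqrt n\,v$ gives (2.6). $\square$

We next consider the nonpivotal bootstrap of [3], Corollary 2.3. The argument below is modeled on the analysis of nondifferentiable functionals in [4, 7].

THEOREM 2.3 (Bootstrap consistency). *Let $\Sigma$ be nonsingular, and suppose that $v_n/b_n$ converges in law to $\nu$. The conditional law of $(v_n^*-v_n)/b_n$ given the sample converges weakly to $\nu$ in probability if and only if $\nu$ is Gaussian.*

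PROOF. Let $H$ be as in Theorem 2.1, and let $\nu_z$ be the law of $\nabla H(z+Z)-\nabla H(z)$. By Proposition 2.1(b), the conditional law in question is within $o_P(1)$, in the bounded Lipschitz metric, of that of $\nabla H(Z_n+Z_n^*)-\nabla H(Z_n)$.

The conditional law of $Z_n^*$ tends to $\mathcal N(0,\Sigma)$ in probability. The map sending $z$ and the law of $Y$ to the law of $\nabla H(z+Y)-\nabla H(z)$ is continuous at $(z,\mathcal N(0,\Sigma))$ whenever $H$ is differentiable at $z$. So the bootstrap law converges in distribution, as a random measure, to $\nu_Z$. Consistency therefore holds exactly when $\nu_z=\nu$ for almost every $z$.

This condition holds when $H$ is quadratic. Conversely, it implies by (2.5) that, for almost every $z$,
$$H(z+y)-H(z)-\langle\nabla H(z),y\rangle=H(y)\qquad(y\in\mathbb R^d).$$
The distributional Hessian of $H$ is then invariant under almost every translation, hence under all of them, and so is constant. Thus $\nabla H$ is affine and $\nu$ is Gaussian. $\square$

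**3. The CLT for the gradient of the Fréchet function.** The sample mean may have no limit law at all. We show that the slope of $F$ at the sample mean nevertheless has one. For $|v|<r$ let $\partial^+f(v)$ be the set of $\xi$ such that
$$f(v')\le f(v)+\langle\xi,v'-v\rangle+\tfrac\kappa2|v'-v|^2\qquad(|v'|\le r).$$
This set is nonempty, and it consists of the gradient wherever $f$ is differentiable. In this section $\Sigma$ may be singular.

THEOREM 3.1 (CLT for the gradient). *Suppose that $E\{L^2(X_1)\log^aL(X_1)\}<\infty$ for some $a>1$, as is always the case on a compact manifold. Then*
$$\sup_{\xi\in\partial^+f(v_n)}|\sqrt n\,\xi-Z_n|\to0\quad\text{in probability}.$$
*In particular, $\sqrt n\,\xi_n\xrightarrow{\mathcal L}\mathcal N(0,\Sigma)$ for every measurable choice $\xi_n\in\partial^+f(v_n)$.*

As in [16], the proof brackets slopes by means of finite differences. There the brackets are small because $f$ is assumed to be $C^{1,\alpha}$. We use only points at which $f$ is nearly minimal, where the inequality $f\ge0$ supplies the required bound.

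PROOF. Take $\delta_n$ as in the proof of Proposition 2.1, and let
$$A_n=\{v:|v|\le\delta_n,\ f(v)\le n^{-1/2}\}.$$
Since $f_n(v_n)\le0$, (2.1) and Lemma 2.2 give $P(v_n\in A_n)\to1$. Fix $\varepsilon\in(0,1)$, put $s=\varepsilon n^{-1/2}$, and consider the class of functions
$$g_{v,e}=\{R(v+se,\cdot)-R(v,\cdot)\}/s,\qquad v\in A_n,\ |e|=1 .$$
We claim that for all small $t$, uniformly in large $n$, this class is covered by $Ct^{-4d}$ brackets $[g-B,g+B]$ with
$$0\le B\le CL,\qquad EB\le Ct.\tag{3.1}$$
The constants may depend on $\varepsilon$.

First let $t\ge n^{-1/4}$, so that $s\le t$. Choose $v$ from a $t$-net of $A_n$ contained in $A_n$, and $e$ from a $t$-net of the sphere. With $\tau=3\sqrt d\,t$ and the standard basis $(e_i)$, define
$$D_v=\sum_{i=1}^d\{R(v+\tau e_i,\cdot)+R(v-\tau e_i,\cdot)-2R(v,\cdot)\}.$$
By (2.1) and $f\ge0$,
$$ED_v\le d\{\kappa\tau^2+2f(v)\}\le Ct^2 .$$

Fix $x$ and a subgradient $\lambda$ of $R(\cdot,x)$ at $v$. The convex function $w\mapsto R(v+w,x)-R(v,x)-\langle\lambda,w\rangle$ is nonnegative, and is at most $D_v(x)$ at the points $\pm\tau e_i$. Their convex hull contains the ball of radius $3t$. Hence this function is $D_v(x)/t$-Lipschitz on the ball of radius $2t$. For $|v'-v|\le t$ and $|e'-e|\le t$ it follows that
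$$|g_{v',e'}-g_{v,e}|\le B:=\min\{2K_1L,\ 2D_v/t+K_1Lt\},$$
and this $B$ satisfies (3.1).

Next let $t<n^{-1/4}$, so that $st\ge\varepsilon t^3$. Use an $st$-net of $A_n$ and a $t$-net of the sphere. The Lipschitz bound on $R$ allows $B=3K_1Lt$. This proves the claim.

From (3.1) and the moment assumption,
$$EB^2\le Ct^{-1/2}EB+C\,E\{L^2\mathbf 1(L>t^{-1/2})\}\le C\{\log(1/t)\}^{-a}.$$
Thus $\log N_{[\,]}(u)\le Cu^{-2/a}$ for small $u$, uniformly in $n$, and the square root of this bound is integrable at $0$.

The Lipschitz constant of $R(\cdot,x)$ on the ball of radius $\delta_n+s$ is an envelope for the class. It is at most $K_1L(x)$, and it tends to $0$ almost surely, because $R(\cdot,x)$ is convex with gradient $0$ at the origin. By (2.2), $\sup_{v,e}|\mathbb G_ng_{v,e}|=o_P(1)$.

Finally, with probability tending to one, for all unit vectors $e$ and all $\xi\in\partial^+f(v_n)$,
$$0\le\frac{\sqrt n}{s}\{f_n(v_n+se)-f_n(v_n)\}\le\langle\sqrt n\,\xi-Z_n,e\rangle+\frac{\kappa\varepsilon}2+\sup_{v,e'}|\mathbb G_ng_{v,e'}|+K(\delta_n+s)|\mathbb G_nL|.$$
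Minimizing over $e$ gives $|\sqrt n\,\xi-Z_n|\le\kappa\varepsilon/2+o_P(1)$ uniformly in $\xi$. Since $\varepsilon$ is arbitrary, the proof is complete. $\square$

**4. Limit laws on real projective spaces.** In this section $M=\mathbb RP^d$, with the metric inherited from the unit sphere, and $\mu=[(1,0,\dots,0)]$. We show that Theorem 2.1 leaves no further restriction on the limit.

THEOREM 4.1 (Every limit occurs). *Let $\beta\in[1,2]$, $H\in\mathcal H_\beta$ and $Z_0\sim\mathcal N(0,\Sigma_0)$ with $\Sigma_0$ positive definite. There are a distribution $Q$ on $\mathbb RP^d$, with a continuous positive density and unique mean $\mu$, and constants $b_n>0$, such that $v_n/b_n\xrightarrow{\mathcal L}\nabla H(Z_0)$.*

The proof uses three lemmas. The first describes the range of the operator $Tq(p)=\int h(p,x)q(x)\,dx$, where $dx$ is the volume measure. The second prescribes $F$ near $\mu$, and the third prescribes $\Sigma$. Note that $T1$ is constant. For the Funk–Hecke formula and Gegenbauer polynomials see [9].

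LEMMA 4.1. *There are a finite-dimensional space $\mathcal E$ of real-analytic functions orthogonal to the constants, and an even integer $N\ge2$, with the following property. Every smooth $G\perp\mathcal E$ equals $Tq$ for a smooth $q$ with $\sup|q|\le C\|G\|_{C^N}$.*

PROOF. By the Funk–Hecke formula, $T$ acts on spherical harmonics of even degree $k$ as a fixed multiple of $m_k(\rho^2/2)$, where
$$m_k(u)=\int_0^{\pi/2}u(\rho)P_k(\cos\rho)\sin^{d-1}\rho\,d\rho .$$
Here $P_k$ is the Gegenbauer polynomial with $P_k(1)=1$. For even $k$ one has $|P_k|\le1$, $P_k'(0)=0$ and $|P_k(0)|\asymp(1+k)^{-(d-1)/2}$. If $u$ is radial and smooth on the closed hemisphere, Green's formula gives
$$k(k+d-1)\,m_k(u)=u'(\pi/2)P_k(0)-m_k(\Delta u).$$
Iterating shows that $m_k(\rho^2/2)\sim(\pi/2)P_k(0)/k^2$. So only finitely many multipliers vanish, the one for $k=0$ is positive, and the reciprocals of the nonzero ones grow polynomially. Let $\mathcal E=\ker T$, divide by the multipliers, and apply the Sobolev embedding theorem. $\square$

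Fix a closed ball $B_0$ not containing $\mu$. By analyticity, a basis of $\mathcal E$ remains linearly independent on $B_0$. Any smooth $G$ can therefore be made orthogonal to $\mathcal E$ by adding a smooth $G_0$ supported in $B_0$, with $\|G_0\|_{C^N}$ at most a constant times the norm of the projection of $G$ on $\mathcal E$. We call $G_0$ the *correction* of $G$.

Near $\mu$ use the coordinates $p=[(1,w)]$. They are related to normal coordinates by $w=v\tan|v|/|v|$. Write $x=[(s,-\theta)]$ with $s\ge0$ and $\theta\in S^{d-1}$, so that the cut locus of $\mu$ is $\{s=0\}$ and $dx=(1+s^2)^{-(d+1)/2}ds\,d\theta$. (For $d=1$, $d\theta$ is counting measure.) Then
$$h(p,x)=\tfrac12\arccos^2t-\pi\arcsin(t_-),\qquad t=\frac{s-\langle\theta,w\rangle}{\{(1+|w|^2)(1+s^2)\}^{1/2}},$$
where $t_-=\max(-t,0)$. Suppose that $q$ is supported in $\{s\le1\}$ and $-\pi q\,dx=g(\theta,s)\,ds\,d\theta$. Near $\mu$ we then have
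$$Tq=S+J_1,\qquad J_1(w)=\iint\arcsin(t_-)\,g\,ds\,d\theta,\tag{4.1}$$
where $S=\int\frac12\arccos^2t\ q\,dx$ is smooth, with every derivative bounded by a multiple of $\int|q|$. Only $s<|w|$ contributes to $J_1$. Hence, with
$$J(w)=\iint(\langle\theta,w\rangle-s)_+\,g\,ds\,d\theta,$$
we have
$$|J_1(w)-J(w)|\le C|w|^2\iint(\langle\theta,w\rangle-s)_+|g|\,ds\,d\theta .\tag{4.2}$$

LEMMA 4.2. *Let $g$ be continuous on $S^{d-1}\times[0,1]$, with $g(\theta,0)=0$, and suppose that $J_1(w)>0$ for small $w\ne0$. There is a continuous $q>0$ such that $\mu$ is the unique minimizer of $Tq$, and $Tq-Tq(\mu)$ is a positive multiple of $J_1$ near $\mu$.*

PROOF. Cut $g$ off near $s=1$, and let $q_1$ be the corresponding continuous function in (4.1). Put $A=2+\sup|Tq_1|$. Let $0\le\chi\le1$ be a smooth cutoff, equal to $1$ near $\mu$ and supported in a small ball about $\mu$.

As this ball shrinks, the projection of $-\chi S+(1-\chi)A$ on $\mathcal E$ tends to zero. So we may assume that its correction satisfies $|G_0|<1$. By Lemma 4.1, $Tq_2=-\chi S+(1-\chi)A+G_0$ for some smooth $q_2$. Then
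$$T(q_1+q_2)=\chi J_1+(1-\chi)(Tq_1+A)+G_0 .$$
This function equals $J_1$ near $\mu$ and is positive except at $\mu$. Take $q=1+\varepsilon(q_1+q_2)$ with $\varepsilon$ small. $\square$

Write $\Sigma(q)=\int(\operatorname{Log}_\mu x)(\operatorname{Log}_\mu x)^tq(x)\,dx$.

LEMMA 4.3. *For every positive definite $\Sigma_0$ there is a continuous $q\ge0$ such that $\Sigma(q)=\Sigma_0$, and $Tq$ is minimal at $\mu$ and constant near $\mu$.*

PROOF. The matrices $\Sigma(q)$ obtained from such $q$ form a convex set. A convex set whose closure contains an open set contains that open set. It therefore suffices to approximate $\Sigma_0$.

Choose a smooth $q_0\ge0$, invariant under $w\mapsto-w$ and supported in a small ball about $\mu$, with $\Sigma(q_0)=\Sigma_0$. By symmetry and [3], Theorem 2.2, the function $\Phi_0=Tq_0-Tq_0(\mu)$ is positive off $\mu$ and has a positive definite Hessian $\Lambda$ at $\mu$. Choose a smooth even $\gamma>0$ on $S^{d-1}$ with
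$$\int\langle\theta,y\rangle_+^2\gamma(\theta)\,d\theta=\langle\Lambda y,y\rangle .$$
One obtains $\gamma\,d\theta$, up to a constant, as the image of $|\Lambda^{1/2}\omega|^2d\omega$ under $\omega\mapsto\Lambda^{1/2}\omega/|\Lambda^{1/2}\omega|$.

We now flatten $\Phi_0$ at $\mu$ by adding a thin layer of mass along the cut locus. Take smooth even functions $\sigma,\tau:\mathbb R\to[0,1]$ supported in $[-1,1]$, such that $\sigma(s)=1-s^N$ and $\tau(s)=1$ near $0$, $\sigma(s)<1$ for $s\ne0$, and $\sigma>0$ on the support of $\tau$. For a family $Y=(Y_2,Y_4,\dots,Y_N)$ of homogeneous polynomials of the indicated degrees, put
$$g_Y(\theta,s)=\sigma(s)\gamma(\theta)+\tau(s)\sum_js^{j-2}Y_j(\theta).$$
Define $q_{\lambda,Y}$ by $\pi q_{\lambda,Y}\,dx=g_Y(\theta,s/\lambda)\,ds\,d\theta$. For small $\lambda$ and $Y$ this function is smooth and nonnegative, with integral $O(\lambda)$.

Let $\Phi$ be $T(q_0+q_{\lambda,Y})$ minus its value at $\mu$. It is smooth, and even in $w$. By (4.1) and (4.2),
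$$\lambda^{-2}\Phi(\lambda y)=\Theta_Y(y)+O\big((\lambda+|\lambda y|^2)|y|^2\big),\tag{4.3}$$
uniformly for $\lambda y$ near $0$ and bounded $Y$, where
$$\Theta_Y(y)=\int\!\!\int_0^\infty(\langle\theta,y\rangle-s)_+\{\gamma(\theta)-g_Y(\theta,s)\}\,ds\,d\theta .$$

The error in (4.3) also tends to zero in $C^{N+2}(\{|y|\le1\})$ as $\lambda\to0$. For the terms coming from $\Phi_0$ and $S$ this follows from evenness and Taylor's formula. The remaining term is
$$\int_{\langle\theta,y\rangle>0}\int_0^1\frac{\langle\theta,y\rangle}{\lambda}\arcsin\frac{\lambda(1-u)\langle\theta,y\rangle}{\{(1+\lambda^2|y|^2)(1+\lambda^2u^2\langle\theta,y\rangle^2)\}^{1/2}}\ g_Y(\theta,u\langle\theta,y\rangle)\,du\,d\theta .$$
Its integrand is even in $\theta$, so it equals half the integral over the whole sphere. It is therefore smooth in $(\lambda,y)$, including at $\lambda=0$.

The Taylor polynomial of $\Theta_Y$ of order $N$ at $0$ is $-\sum_jc_j\int\langle\theta,y\rangle^jY_j(\theta)\,d\theta$, with $c_j>0$. If it vanishes, each $Y_j$ is orthogonal to all homogeneous polynomials of degree $j$, and so is zero. This polynomial is thus a linear isomorphism of $Y$ onto the even polynomials of degree at most $N$ without constant term.

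The corresponding Taylor polynomial of $\lambda^{-2}\Phi(\lambda y)$ is affine in $Y$ and converges to this isomorphism. Hence it vanishes for some $Y=Y(\lambda)\to0$. For this choice, $\Phi=O(|w|^{N+2})$ at $\mu$.

Now $\Theta_0(y)\ge c\min(|y|^{N+2},|y|^2)$. On $|y|\le1$, the difference $\lambda^{-2}\Phi(\lambda y)-\Theta_0(y)$ is $o(1)|y|^{N+2}$. On $1\le|y|\le r_0/\lambda$, it is at most $C(r_0^2+o(1))|y|^2$ in absolute value. Outside $\{|w|\le r_0\}$ we have $\Phi\ge\Phi_0-O(\lambda)$. Choosing first $r_0$ and then $\lambda$ small, we get $\Phi>0$ off $\mu$.

Fix such a $\lambda$, and let $\eta>0$. Take a cutoff $0\le\chi\le1$ at scale $\delta$ about $\mu$, equal to $1$ near $\mu$. Then $\|\chi\Phi\|_{C^N}=O(\delta^2)$. Let $G_0$ be the correction of $-\chi\Phi$, and solve $Tq_3=-\chi\Phi+G_0$ with $\sup|q_3|=O(\delta^2)$. For small $\delta$, the function $q=q_0+q_{\lambda,Y}+\eta+q_3$ is nonnegative, and
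$$Tq-Tq(\mu)=(1-\chi)\Phi+G_0$$
is nonnegative and vanishes near $\mu$. Finally, $\Sigma(q)=\Sigma_0+O(\lambda+\eta)$. $\square$

PROOF OF THEOREM 4.1. Let $g$ satisfy the hypotheses of Lemma 4.2, and let $q'$ be the function given there. Choose $\eta>0$ such that $\Sigma_0-\eta\Sigma(q')$ is positive definite, and apply Lemma 4.3 to this matrix to obtain $q''$. Let $Q$ have density proportional to $q''+\eta q'$. Then $\mu$ is its unique mean, $\Sigma$ is a multiple of $\Sigma_0$, and $f=\varepsilon J_1(w)$ near $0$ for some $\varepsilon>0$.

Since $H$ is homogeneous, a scalar factor in $\Sigma$ can be absorbed in $b_n$. By Theorem 2.1 it remains to choose $g$ and $b_n\to0$ so that $H_n\to H$. Let $I$ be the convex conjugate of $H$. It suffices to verify the following conditions.

(i) For each $u$ there are $u_n\to u$ with $\limsup\varphi_n(u_n)\le I(u)$.

(ii) $\liminf\varphi_n(u_n)\ge I(u)$ whenever $u_n\to u$.

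(iii) $\varphi_n(u_n)/|u_n|\to\infty$ whenever $|u_n|\to\infty$.

Indeed, (i) gives $\liminf H_n\ge H$. By (iii) the maximizers in (2.3) are bounded, and (ii) then gives $\limsup H_n\le H$. In both cases below, $J>0$ off $0$ and $J_1/J\to1$ at $0$. Since $w=v+O(|v|^3)$, we may decrease $r$ and check (i)–(iii) with $f$ replaced by $\varepsilon J$.

*Case $\beta>1$.* The function $I$ is homogeneous of degree $\alpha=\beta/(\beta-1)\ge2$. On the unit sphere it is lower semicontinuous and bounded below by some $c_0>0$; it may take the value $\infty$. Choose continuous functions $\omega_k\ge c_0$ increasing to $I$ on the sphere. Choose nonintegers $\alpha_k$ strictly decreasing to $\alpha$, with $\alpha_1<\alpha+1$.

For $d\ge2$, the Funk–Hecke multiplier of the kernel $\langle\theta,e\rangle_+^a$ in degree $l$ is a positive multiple of
$$1\Big/\Big\{\Gamma\Big(\frac{a-l+2}2\Big)\Gamma\Big(\frac{a+l+d}2\Big)\Big\}.$$
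This classical formula follows from Rodrigues' formula for $a>l$, and then by analytic continuation in $a$. The multipliers are nonzero for noninteger $a>0$, so the range of the kernel contains all polynomials on the sphere. The same conclusion is trivial for $d=1$. Hence there are continuous $\gamma_k$ such that
$$\vartheta_k(e):=\frac1{\alpha_k(\alpha_k-1)}\int\langle\theta,e\rangle_+^{\alpha_k}\gamma_k(\theta)\,d\theta\quad\text{satisfies}\quad|\vartheta_k-\omega_k|\le\frac{c_0}{2k}.$$

Take $a_k>0$ with $\sum_ka_k(1+\sup|\gamma_k|)<\infty$, and put $g(\theta,s)=\sum_ka_ks^{\alpha_k-2}\gamma_k(\theta)$. Then
$$J(w)=\sum_ka_k|w|^{\alpha_k}\vartheta_k(w/|w|)\ge c|w|^{\alpha_1}.$$
By (4.2), $J_1-J=O(|w|^{\alpha+2})=o(J)$.

Let $V(t)=\sum_ka_kt^{\alpha_k}$, and for large $n$ define $b_n\to0$ by $\varepsilon\sqrt n\,V(b_n)=b_n$. Then
$$\varphi_n(u)=\sum_k\pi_{n,k}\,|u|^{\alpha_k}\vartheta_k(u/|u|),\qquad\pi_{n,k}=a_kb_n^{\alpha_k}/V(b_n).$$
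The weights $\pi_{n,k}$ sum to one. Each tends to zero as $n\to\infty$, since $\alpha_{k+1}<\alpha_k$. Thus (i) holds with $u_n=u$. For (ii), use $\vartheta_k\ge\omega_j-c_0/(2j)$ for $k\ge j$, and let first $n$ and then $j$ tend to infinity. For (iii), note that $\varphi_n(u)\ge\frac12c_0|u|^\alpha$ when $|u|\ge1$.

*Case $\beta=1$.* Here $H$ is the support function of a compact convex set $D\ni0$, and $I$ is $0$ on $D$ and $\infty$ elsewhere. Take
$$g(\theta,s)=\exp\{-(H(\theta)+\sqrt s)/s\},\qquad b=b_n=2/\log n .$$
Since $g>0$ for $s>0$, the function $J$ is convex and positive off $0$, and $J_1/J\to1$ by (4.2). Moreover, $\varphi_n(u)=\varepsilon b^{-1}e^{1/b}J(bu)$.

Let $u\in\lambda D$ with $0<\lambda<1$. Only $s<b\lambda H(\theta)$ contributes to $J(bu)$, and there $g\le e^{-1/(\lambda b)}$. So $\varphi_n(u)\to0$, and (i) follows by a diagonal argument.

Let $u_n\to u\notin D$. Then $\langle\theta_0,u\rangle>H(\theta_0)$ for some $\theta_0$. So there are $\lambda<1$ and $0<s_1<s_2$ such that $H(\theta)\le\lambda s_1$ and $\langle\theta,u_n\rangle\ge s_2$, for $\theta$ near $\theta_0$ and large $n$. Integrating over these $\theta$ and over $bs_1\le s\le bs_2$ gives
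$$J(bu_n)\ge cb^2\exp\{-\lambda/b-(bs_1)^{-1/2}\}.$$
Hence $\varphi_n(u_n)\to\infty$, which proves (ii). In particular $\varphi_n\to\infty$ uniformly on a sphere enclosing $D$. Convexity and $\varphi_n(0)=0$ now give (iii). $\square$

**5. Applications.** We close with three illustrations of the hypotheses.

APPLICATION 1. Let $M$ be compact and $\Sigma$ nonsingular, and let $Q$ have a continuous density near the cut locus of $\mu$. By [18], $F$ is $C^2$ near $\mu$, and its Hessian $\Lambda$ at $\mu$ is the expected pointwise Hessian minus an explicit integral over the cut locus. If $\Lambda$ is nonsingular, the CLT holds [18], and the bootstrap is consistent by Theorem 2.3. If $\Lambda$ is singular, $\sqrt n\,v_n$ is not tight, by Theorem 2.2(a). Theorem 4.1 shows that continuity and positivity of the density place no restriction on the limit law under other normalizations.

APPLICATION 2. On the circle $\mathbb R/2\pi\mathbb Z$ one has $F''=1-2\pi Q(\cdot+\pi)$ as measures (compare [10]). So every periodic function whose second derivative is at most $1$ is, up to a constant, a Fréchet function. For small $c>0$, each of the following germs therefore comes from a distribution with unique mean $0$ and $\Sigma>0$.

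(a) Let $f(v)=cv^2/\log(1/|v|)$. Then $\Psi(\zeta)\sim\zeta^2\log(1/|\zeta|)/(4c)$, so
$$\frac{\sqrt n}{\log n}\,v_n\xrightarrow{\mathcal L}\mathcal N\Big(0,\frac{\Sigma}{16c^2}\Big).$$
The limit is Gaussian and the bootstrap is consistent, although the Hessian vanishes. Thus the rate $\sqrt n$ in Theorem 2.2(b) cannot be left unspecified.

(b) Let $f(v)=c(v_+^2+2v_-^2)$. Then $\sqrt n\,v_n$ converges in law to $Z_+/(2c)-Z_-/(4c)$. The rate is the usual one, but the bootstrap is inconsistent.

(c) Let $f(v)=c\{v^2-\sum_{k\ge1}8^{-k}(|v|-2^{-k})_+\}$. This function has corners in every neighborhood of $0$, so the smoothness hypothesis of [16] fails. Theorems 2.2(b) and 3.1 both apply.

APPLICATION 3. Nonsingularity of $\Sigma$, which is also assumed in Theorem 2.3 of [3], cannot be dropped from the necessity part of Theorem 2.2. Let $x$ and $y$ be joined by a unique minimal geodesic $\gamma:[0,1]\to M$, and be conjugate along it. Such pairs occur on the equator of an oblate spheroid. Let $Q=\frac12(\delta_x+\delta_y)$.

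For $0<t<1$ we have
$$(1-t)\rho^2(p,x)+t\rho^2(p,y)\ge t(1-t)\rho^2(x,y),$$
with equality only at $p=\gamma(t)$. Hence $\mu=\gamma(1/2)$, and $\mu_n=\gamma(\hat t)$, where $\hat t$ is the proportion of observations equal to $y$. So $\sqrt n\,v_n$ has a Gaussian limit.

On the other hand, let $Y$ be a nonzero Jacobi field along $\gamma$ that vanishes at both ends. Then $Y(1/2)\ne0$, because $\gamma$ is minimal. The curve $t\mapsto\operatorname{Exp}_{\gamma(t)}sY(t)$ has energy $\rho^2(x,y)+o(s^2)$, and this energy is at least $8F(\operatorname{Exp}_\mu sY(1/2))$. Since $8F(\mu)=\rho^2(x,y)$, we get $f(sY(1/2))=o(s^2)$. Thus (2.6) fails for every positive definite $\Lambda$.
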